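\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem 1}
\newtheorem*{theoB}{Theorem 2}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{convention}[theo]{Convention}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\e}{\varepsilon}

\title[The clasp-pass classification of links]{A short proof of the clasp-pass classification of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meilhan and Yasuhara used clasper calculus to classify links up to clasp-pass moves, that is, up to $C_3$-equivalence. We give a short proof of their theorem. Like theirs, it starts from the known classification of string links, but the passage to links uses no claspers and comes down to switching two crossings in a diagram. We then deduce their classifications up to band-pass and band-$\#$ moves.
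\end{abstract}

\maketitle

\section{Introduction}

Every local move defines an equivalence relation on links, and one would like computable invariants that classify it. For the delta move, the linking numbers suffice \cite{MN}. The next step in Habiro's hierarchy is the $C_3$-equivalence, which is generated by the clasp-pass move. For knots it is classified by the coefficient $a_2$ of the Conway polynomial \cite{Habiro}. Taniyama and Yasuhara treated algebraically split links and links with at most three components \cite{TY}, and Meilhan treated string links in 2005 \cite{Meilhan}. The case of arbitrary links was settled in 2024 by Meilhan and Yasuhara \cite{MY}, along with that of two coarser relations. The purpose of this paper is to give a simpler proof of their results.
\medskip

We first recall the moves. Suppose that, in a disk of a diagram, two adjacent strands cross over two other adjacent strands, and switch the four crossings. This is a \emph{pass-move} if in each pair the strands have opposite directions, and a \emph{$\#$-move} if in each pair they have the same direction. It is a \emph{$p\#$-move} if there is one pair of each kind. The prefix \emph{band-} means that each pair lies on a single component. The \emph{clasp-pass move} is the particular band-pass move in which each pair turns back in a clasp with a further strand; see \cite[Fig.~1]{MY}.

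A \emph{bottom tangle} $\sigma=\sigma_1\cup\dots\cup\sigma_n$ consists of $n$ disjoint arcs in $D^2\times[0,1]$. Their endpoints $p_1,\dots,p_{2n}$ lie in this order on a diameter of $D^2\times\{0\}$, and $\sigma_i$ goes from $p_{2i-1}$ to $p_{2i}$. Adding the segments $[p_{2i-1},p_{2i}]$ gives the \emph{closure} $\widehat\sigma$. For $i<j$, the \emph{plat closure} $p_{ij}(\sigma)$ is the oriented knot obtained from $\sigma_i\cup\sigma_j$ by joining $p_{2i}$ to $p_{2j-1}$, and $p_{2j}$ to $p_{2i-1}$, with two nested arcs below the diagram. We write
\[a_2(i)=a_2(\widehat{\sigma_i}),\qquad a_2(ij)=a_2(p_{ij}(\sigma)),\]
and $\mu(I)$ for the Milnor invariants of $\sigma$ (Section~\ref{sec:milnor}).

Given two bottom tangles $\sigma,\sigma'$ and an invariant $f$, set $\Delta f=f(\sigma')-f(\sigma)$. For a family of integers $x=(x_{rs})_{1\le r\ne s\le n}$, set
\begin{align*}
A_{ij}(x)&=\mu_\sigma(ij)(x_{ij}+x_{ji}),\\
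B_{ijk}(x)&=\mu_\sigma(ij)(x_{ki}-x_{kj})+\mu_\sigma(jk)(x_{ij}-x_{ik})+\mu_\sigma(ki)(x_{jk}-x_{ji}).
\end{align*}
In both statements below, $L$ and $L'$ are $n$-component links, and $\sigma$ and $\sigma'$ are any bottom tangles with closures $L$ and $L'$. Each condition is imposed for all $i$, all $i<j$ or all $i<j<k$.

\begin{theoA}[Meilhan--Yasuhara]
The links $L$ and $L'$ are clasp-pass equivalent if and only if $\Delta a_2(i)=0$, $\Delta\mu(ij)=0$ and, for some family of integers $x$,
\[\Delta a_2(ij)\equiv A_{ij}(x)\pmod 2,\qquad \Delta\mu(ijk)=B_{ijk}(x).\]
\end{theoA}

\begin{theoB}[Meilhan--Yasuhara]\leavevmode
\begin{enumerate}
\item The links $L$ and $L'$ are band-pass equivalent if and only if $\Delta a_2(i)\equiv0\pmod2$, $\Delta\mu(ij)=0$ and, for some family of integers $x$,
\[\Delta\mu(jiij)\equiv A_{ij}(x)\pmod 2,\qquad \Delta\mu(ijk)=B_{ijk}(x).\]
\item They are band-$\#$ equivalent if and only if $\Delta\mu(ij)\equiv0\pmod4$ and, for some family of integers $x$,
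\[4\Delta\mu(jiij)+\Delta\mu(ij)\equiv 4A_{ij}(x)\pmod 8,\qquad \Delta\mu(ijk)\equiv B_{ijk}(x)\pmod2.\]
\end{enumerate}
\end{theoB}

Like \cite{MY}, we follow the scheme of Habegger and Lin \cite{HL} and quote Meilhan's theorem on tangles with fixed endpoints (Theorem~\ref{thm:tangles}). The problem is then to determine how the invariants vary among the bottom tangles with a given closure. Such tangles are obtained from one link by attaching bands, and they differ by twisting the bands and passing them through strands. In \cite[\S\S2, 5, 6]{MY}, clasper calculus is used to bring these operations to a standard form up to $C_3$-equivalence, to identify the error terms, to show that the standard operations commute, and to evaluate their effect.

Our observation is that no standard form is needed. Passing a band through a strand switches two crossings, and the effect on the invariants can be computed exactly, wherever the strand comes from. The triple linking numbers change by one term of $B_{ijk}$. The invariant $a_2(ij)$ changes by $\pm\mu(ij)$ plus twice an auxiliary linking number, which can be prescribed freely. This gives both directions of Theorem~1, and explains why its first equation holds only modulo $2$. The proof occupies Sections~\ref{sec:inv}--\ref{sec:proof1}.

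Section~\ref{sec:proof2} deduces Theorem~2 from Theorem~1 and the classical results of Kauffman and Murakami on knots. It does without the results on concordance and $C_3$-concordance used in \cite[\S4]{MY}, and needs no further classification of bottom tangles.

\begin{rem}
The description by bands in Section~\ref{sec:markov} is also the starting point of \cite[\S5]{MY}, and belongs to the theory of based links \cite{Levine,HL}. Gauss diagram formulas and skein relations for $\mu(ijk)$ are known \cite{PV,Polyak,KP}; we derive the versions we need. The joint indeterminacy of the triple linking numbers alone was determined with surface systems in \cite{DNOP}.
\end{rem}

\begin{convention}
Links are ordered and oriented. In diagrams of bottom tangles, the endpoints lie on the bottom line. The sign of a crossing $c$ is $\e_c$. If $(r,s,t)$ is a permutation of three indices $i<j<k$, its signature is $\sgn(rst)$. Summing over the six permutations, we have
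\begin{equation}\label{eq:B}
B_{ijk}(x)=\sum\sgn(rst)\,x_{rs}\,\mu_\sigma(st).
\end{equation}
\end{convention}

\section{Invariants}\label{sec:inv}

\subsection{The Casson knot invariant}
The invariant $a_2$ is additive under connected sum and satisfies the skein relation
\begin{equation}\label{eq:skein}
a_2(K_+)-a_2(K_-)=\lk(K_0),
\end{equation}
where $K_0$ is the two-component link obtained by smoothing the crossing at which the knots $K_\pm$ differ \cite{Kauffman}. Following \cite{Meilhan}, set $V(ij)=a_2(ij)-a_2(i)-a_2(j)$. Suppose that $\sigma_+$ and $\sigma_-$ differ at a self-crossing of the $j$th component, whose smoothing splits off a loop $C$. Applying \eqref{eq:skein} to $p_{ij}(\sigma_\pm)$ and to the closures of the $j$th components gives
\begin{equation}\label{eq:V}
V_{\sigma_+}(ij)-V_{\sigma_-}(ij)=\lk(C,\widehat{\sigma_i}).
\end{equation}
The same holds with the roles of the two components exchanged.

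\subsection{Milnor invariants}\label{sec:milnor}
We use the Wirtinger description of these invariants \cite{Milnor,Levine}. Each arc of a diagram of $\sigma$ gives a meridian in the group of the complement. Let $m_k$ be the meridian of the first arc of $\sigma_k$, and $y_c$ that of the upper arc at a crossing $c$. Passing under $c$ changes a meridian $m$ into $y_c^{-\e_c}my_c^{\e_c}$. The $k$th longitude is
\[l_k=m_k^{-w_k}\prod_c y_c^{\e_c},\]
where $c$ runs in order through the undercrossings of $\sigma_k$, and $w_k$ is the sum of the signs of its self-crossings. The Magnus expansion $E$ is the homomorphism to power series in non-commuting variables such that $E(m_k)=1+X_k$. The Wirtinger relations determine it degree by degree. The invariant $\mu(i_1\dots i_qk)$ is the coefficient of $X_{i_1}\cdots X_{i_q}$ in $E(l_k)$.

For $p\ne q$, let $p/q$ be the set of crossings where $\sigma_p$ passes over $\sigma_q$. Their signs add up to the linking number $\mu(pq)=\mu(qp)$. For two sets $S,T$ of crossings on $\sigma_p$, let $\langle S,T\rangle_p$ be the sum of $\e_a\e_b$ over all $a\in S$ and $b\in T$ such that $a$ precedes $b$ along $\sigma_p$.

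\begin{lem}\label{lem:gauss}
For $i<j<k$, we have
\begin{equation}\label{eq:gauss}
\mu(ijk)=\langle i/k,\,j/k\rangle_k-\langle i/j,\,j/k\rangle_j+\langle j/i,\,i/k\rangle_i .
\end{equation}
In particular, self-crossings do not contribute.
\end{lem}

\begin{proof}
We look for $X_iX_j$ in $E(l_k)$. Taking $X_i$ from one factor and $X_j$ from a later one gives the first term. It remains to consider a single factor $y_c^{\e_c}$, with $c\in p/k$ and $p\in\{i,j\}$. We have $y_c=w^{-1}m_pw$, where $w$ is the product of the $y_a^{\e_a}$ over the undercrossings $a$ of $\sigma_p$ that precede $c$. If $W$ is the linear part of $E(w)$, the quadratic part of $E(y_c^{\e_c})$ is $\e_c(X_pW-WX_p)$, up to a multiple of $X_p^2$. The cases $p=j$ and $p=i$ give the second and third terms.
\end{proof}

Let $(r,s,t)$ be a permutation of $(i,j,k)$, and let $p\in\{r,s\}$. Exactly one of the two entries of the term $\langle\cdot,\cdot\rangle_p$ in \eqref{eq:gauss} consists of crossings with $\sigma_t$. For a point $c$ of $\sigma_p$, let $N_p(c)$ be the sum of the signs of the crossings in this entry that precede $c$. Thus $N_p$ goes from $0$ to $\mu(pt)$ along $\sigma_p$, and jumps only at crossings with $\sigma_t$.

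\begin{lem}\label{lem:switch}
There is an integer $e$ such that switching any set $S$ of crossings between $\sigma_r$ and $\sigma_s$ gives
\[\Delta\mu(ijk)=\sgn(rst)\sum_{c\in S}\e_c\big(N_r(c)-N_s(c)+e\big).\]
\end{lem}

\begin{proof}
The term $\langle\cdot,\cdot\rangle_t$ is unaffected. For $p\in\{r,s\}$, one entry of $\langle\cdot,\cdot\rangle_p$ is $r/s$ or $s/r$. Switching $c$ either removes a crossing of sign $\e_c$ from this entry or adds one of sign $-\e_c$. In both cases the term changes by $\e_c(N_p(c)-\mu(pt))$ if this is the first entry, and by $-\e_cN_p(c)$ if it is the second. Substituting in \eqref{eq:gauss} gives the formula for $(r,s)=(i,j)$, $(j,k)$ and $(k,i)$. The statement is symmetric in $r$ and $s$.
\end{proof}

\subsection{Bottom tangles up to clasp-pass moves}
The following is the only classification result on clasp-pass moves that we use. It is quoted for the same purpose in \cite{MY}.

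\begin{theo}[Meilhan {\cite[Thm.~4.7]{Meilhan}}]\label{thm:tangles}
The invariants $a_2(i)$, $\mu(ij)$, $a_2(ij)$ $(i<j)$ and $\mu(ijk)$ $(i<j<k)$ form a complete set of invariants for $n$-component bottom tangles up to clasp-pass moves and isotopies fixing the endpoints.
\end{theo}

\begin{rem}
The statement in \cite{Meilhan} is for string links, and the change of conventions is harmless. A bottom tangle becomes a string link when its terminal points are led around the cylinder to the top. The added crossings do not depend on $\sigma$, and on each component they come before or after all those of $\sigma$. Formula \eqref{eq:gauss}, which also holds for string links, then shows that $\mu(ijk)$ is shifted by a function of the linking numbers.

Next, if $\sigma_i\cup\sigma_j$ is closed into a knot by any other fixed arcs outside the cylinder, then \eqref{eq:V} holds up to an overall sign. Two-component bottom tangles with equal linking numbers are related by self-crossing changes \cite{HL}. So $V(ij)$ is replaced by $\pm V(ij)$ plus a function of $\mu(ij)$. This affects neither Theorem~\ref{thm:tangles} nor Theorem~1.
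\end{rem}

\section{From bottom tangles to links}\label{sec:markov}

We call the short vertical segments at the two ends of a component its \emph{feet}.

\begin{defi}
Suppose that, near $[p_{2s-1},p_{2s}]$, a diagram consists of the feet of $\sigma_s$ and of a horizontal strand of $\sigma_r$ passing over both or under both. We allow $r=s$. Let $a$ be the crossing on the initial foot and $a'$ the other one, so that $\e_{a'}=-\e_a$. A \emph{sweep} of \emph{type} $(r,s)$ and \emph{sign} $\e_a$ switches $a$ and $a'$. A \emph{twist at $r$} inserts a full twist, of either sign, between the feet of $\sigma_r$. See Figure~\ref{fig:moves}.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,thick,>=stealth]
\begin{scope}
 \draw[->] (-.4,0)--(-.4,2); \draw[->] (.4,2)--(.4,0);
 \draw[over] (-1.1,1)--(1.1,1);
 \draw[thin] (-1.2,0)--(1.2,0);
 \node at (-.7,.68) {$a$}; \node at (.78,.73) {$a'$};
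 \node at (-1.5,1) {$\sigma_r$}; \node at (0,2.3) {$\sigma_s$};
\end{scope}
\node at (1.9,1) {$\longleftrightarrow$};
\begin{scope}[xshift=3.8cm]
 \draw (-1.1,1)--(1.1,1);
 \draw[white,line width=5pt] (-.4,.7)--(-.4,1.3) (.4,.7)--(.4,1.3);
 \draw[->] (-.4,0)--(-.4,2); \draw[->] (.4,2)--(.4,0);
 \draw[thin] (-1.2,0)--(1.2,0);
\end{scope}
\begin{scope}[xshift=8.5cm]
 \draw[->] (-.4,0)--(-.4,2); \draw[->] (.4,2)--(.4,0);
 \draw[thin] (-1,0)--(1,0); \node at (0,2.3) {$\sigma_r$};
\end{scope}
\node at (10,1) {$\longleftrightarrow$};
\begin{scope}[xshift=11.5cm]
 \draw (.4,0) to[out=90,in=-90] (-.4,1);
 \draw[over] (-.4,0) to[out=90,in=-90] (.4,1);
 \draw (.4,1) to[out=90,in=-90] (-.4,2);
 \draw[over] (-.4,1) to[out=90,in=-90] (.4,2);
 \draw[thin] (-1,0)--(1,0);
\end{scope}
\end{tikzpicture}
\caption{A sweep of type $(r,s)$ and a twist at $r$}\label{fig:moves}
\end{figure}

\begin{prop}\label{prop:markov}
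Two bottom tangles have isotopic closures if and only if they are related by isotopies, sweeps and twists.
\end{prop}

\begin{proof}
In the closure, sweeps and twists are undone by Reidemeister moves.

For the converse, let $L$ be a link in the interior of the cylinder. Join each segment $[p_{2s-1},p_{2s}]$ to the $s$th component of $L$ by a thin band, compatibly with the orientations. The bands are disjoint and meet $L$ only at their ends. Replacing these ends with the sides of the bands gives a bottom tangle with closure $L$. Every bottom tangle with closure isotopic to $L$ arises in this way, up to isotopy: push its closure slightly into the interior, and carry it to $L$ by an isotopy of the cylinder fixing the boundary.

It remains to compare two systems of bands for the same $L$. After sliding their ends along $L$ and turning them around $L$, we may assume that they agree near both ends. The cores of the two systems are homotopic in the cylinder, relative to their ends. A generic homotopy is an isotopy except at finitely many times, when a band passes through $L$ or through a band. Once the cores agree, the bands differ by full twists, which can be slid down to the feet.

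When a band passes through a strand, slide the place of passage down the band, dragging the strand along. The passage becomes a sweep. Passing through a band amounts to passing through its two sides in turn, and hence to two sweeps. If a band passes through itself, we treat the part nearer to $L$ as the two strands.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof1}

Sweeps and twists preserve $a_2(i)$ and $\mu(ij)$, which depend only on the closure. We now compute their effect on the other invariants.

\begin{prop}\label{prop:var}
Let $\sigma'$ be obtained from $\sigma$ by a sweep of type $(r,s)$ and sign $\e$.
\begin{enumerate}
\item If $\{i,j,k\}=\{r,s,t\}$ for some $t$, then $\Delta\mu(ijk)=\e\sgn(rst)\mu(st)$. Otherwise $\Delta\mu(ijk)=0$.
\item If $r,s\in\{i,j\}$, then $\Delta a_2(ij)\equiv\mu(ij)\pmod2$. Otherwise $\Delta a_2(ij)=0$.
\item Fix $\sigma$, $\e$ and $(r,s)$ with $\{r,s\}=\{i,j\}$. The sweep can be chosen so that $\Delta a_2(ij)$ is any given integer with the parity of $\mu(ij)$.
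\end{enumerate}
Statements \textup{(1)} and \textup{(2)}, with $s=r$, also hold for a twist at $r$.
\end{prop}

\begin{proof}
(1) Apply Lemma~\ref{lem:switch} to $S=\{a,a'\}$. These crossings are adjacent on $\sigma_r$, so $N_r(a)=N_r(a')$. They are first and last on $\sigma_s$, so $N_s(a)=0$ and $N_s(a')=\mu(st)$. This gives the formula. In the remaining cases, and for a twist, the crossings involved do not occur in \eqref{eq:gauss}.

(2) Assume that $r,s\in\{i,j\}$, since otherwise $\sigma_i\cup\sigma_j$ is unchanged. Remove from the diagram of $p_{ij}(\sigma)$ a small disk $D$ containing $a$ and $a'$. Three arcs remain (Figure~\ref{fig:arcs}). One of them, $P$, joins the two feet. The others, $Q$ and $Q'$, join the horizontal strand to the initial and to the terminal foot respectively. Write $[\cdot,\cdot]$ for the sum of the signs of all crossings between two of these arcs.

\begin{figure}[ht]
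\centering
\begin{tikzpicture}[scale=.85,thick,>=stealth]
\foreach \xx/\u in {0/1,7/-1}{
\begin{scope}[xshift=\xx cm]
 \draw[thin,gray] (0,0) circle (1);
 \draw[->] (-.35,-.94)--(-.35,.94); \draw[->] (.35,.94)--(.35,-.94);
 \draw[over] (-1,0)--(1,0);
 \node at (-.6,.27) {$a$}; \node at (.65,.32) {$a'$};
 \draw[dashed] (-.35,.94*\u) .. controls (-.35,1.7*\u) and (.35,1.7*\u) .. (.35,.94*\u);
 \draw[dashed] (-1,0) .. controls (-2.3,0) and (-.35,-2.2*\u) .. (-.35,-.94*\u);
 \draw[dashed] (1,0) .. controls (2.3,0) and (.35,-2.2*\u) .. (.35,-.94*\u);
 \node at (.65,1.45*\u) {$P$};
 \node at (-1.75,-.9*\u) {$Q$}; \node at (1.8,-.9*\u) {$Q'$};
\end{scope}}
\end{tikzpicture}
\caption{The cases $r\ne s$ (left) and $r=s$ (right). The dashed arcs may be knotted and linked, and $Q$, $Q'$ may exchange their ends on the horizontal strand.}\label{fig:arcs}
\end{figure}

Switch $a$ and then $a'$, applying \eqref{eq:skein} each time. Smoothing $a$ separates $Q$ from $P\cup Q'$, and smoothing $a'$ separates $Q'$ from $P\cup Q$. At each step the other crossing in $D$ has sign $-\e$. It lies between the two components exactly when $a$ and $a'$ alternate along the knot, so it contributes equally to both linking numbers. The crossings between $Q$ and $Q'$ also contribute equally. Hence
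\[\Delta a_2(ij)=\frac\e2\big([P,Q']-[P,Q]\big).\]
The crossings of $P$ with $Q\cup Q'$ are those of $\sigma_i$ with $\sigma_j$ outside $D$. Since $\e_a+\e_{a'}=0$, we get $[P,Q]+[P,Q']=2\mu(ij)$. The ends of $P$ are adjacent on $\partial D$, so $P$ and $Q$ can be closed by disjoint arcs in $D$, and then $[P,Q]=2\lk(P,Q)$. Therefore
\begin{equation}\label{eq:key}
\Delta a_2(ij)=\e\big(\mu(ij)-2\lk(P,Q)\big).
\end{equation}
A twist is removed by switching one of its crossings, and smoothing that crossing gives $\widehat{\sigma_i}\cup\widehat{\sigma_j}$. So in this case $\Delta a_2(ij)=\pm\mu(ij)$.

(3) Push out a thin finger of $\sigma_r$ until its tip lies across the feet of $\sigma_s$. This sets up a sweep of type $(r,s)$, and a half-turn of the tip reverses its sign. Here $P$ is $\sigma_s$ without its feet, and $Q$ contains exactly one side of the finger. Winding the finger once more around $\sigma_s$ on its way thus adds $1$ or $-1$, as we choose, to $\lk(P,Q)$. The claim follows from \eqref{eq:key}.
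\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $\sigma\approx\sigma'$ if the condition in the theorem holds. This is an equivalence relation, because $A_{ij}$ and $B_{ijk}$ are linear in $x$ and their coefficients are the common linking numbers.

\emph{The `only if' part.} By Proposition~\ref{prop:var} and \eqref{eq:B}, sweeps and twists preserve the $\approx$-class. Indeed, for a sweep of type $(r,s)$ with $r\ne s$, take $x_{rs}=\e$. For a sweep of type $(r,r)$ or a twist at $r$, take $x_{rt}=1$ for every $t\neq r$. In both cases the other entries of $x$ are zero. By Proposition~\ref{prop:markov}, the $\approx$-class of a bottom tangle depends only on its closure.

Suppose now that two links differ by one clasp-pass move. Choosing bands that avoid the ball where it takes place, we obtain bottom tangles with these closures that differ by one clasp-pass move. They have the same invariants by Theorem~\ref{thm:tangles}. So the two links have the same $\approx$-class.

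\emph{The `if' part.} Let $x$ be a solution. For each ordered pair $r\ne s$, apply to $\sigma$ a nonempty sequence of sweeps of type $(r,s)$ whose signs add up to $x_{rs}$. The resulting tangle $\tau$ has closure $L$. By Proposition~\ref{prop:var}~(1) and \eqref{eq:B}, it has the same $\mu(ijk)$ as $\sigma'$.

Only the sweeps of types $(i,j)$ and $(j,i)$ affect $a_2(ij)$, and their number has the parity of $x_{ij}+x_{ji}$. So $a_2(ij)$ has the same parity for $\tau$ and $\sigma'$. By Proposition~\ref{prop:var}~(3), we can choose the last of these sweeps so that the two values are equal. Then $\tau$ and $\sigma'$ are clasp-pass equivalent by Theorem~\ref{thm:tangles}, and so are their closures.
\end{proof}

\section{Proof of Theorem 2}\label{sec:proof2}

We use two classical results on knots, stated here in terms of $a_2$, whose parity is the Arf invariant.
\begin{itemize}
\item[(K)] Two knots are related by pass-moves if and only if their invariants $a_2$ have the same parity (Kauffman \cite{Kauffman}).
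\item[(M)] Every knot can be unknotted by $\#$-moves, and each $\#$-move changes the parity of $a_2$ (Murakami \cite{Murakami}).
\end{itemize}

\subsection{Band-pass and band-$\#$ moves}
Part (1) of the next lemma goes back to \cite{MN}, and the use of a band-$p\#$ move in part (4) is an idea of \cite[\S4]{MY}.

\begin{lem}\label{lem:band}\leavevmode
\begin{enumerate}
\item Band-pass and band-$p\#$ moves are composites of band-$\#$ moves.
\item A band-pass move preserves $\mu(ij)$, $\mu(ijk)$ and the parities of $a_2(i)$ and $V(ij)$.
\item A band-$\#$ move preserves $4V(ij)+\mu(ij)$ modulo $8$, and $\mu(ijk)$ modulo $2$.
\item A suitable band-$p\#$ move adds $2$ or $-2$, as we choose, to a given $\mu(ijk)$, and preserves the linking numbers and the triple linking numbers of all other triples.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given a pair of strands $\uparrow\downarrow$ of one component, push a finger of that component between them and across the other pair, so that they read $\uparrow\uparrow\downarrow\downarrow$. Pass $\uparrow\uparrow$ and $\downarrow\downarrow$ through the other pair separately, and withdraw the finger. Thus a band-$p\#$ move is two band-$\#$ moves, and a band-pass move is two band-$p\#$ moves.

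(2) and (3). Let the two pairs lie on $\sigma_r$ and $\sigma_s$. Among the knots $p_{ij}(\sigma)$, $\widehat{\sigma_i}$ and $\widehat{\sigma_j}$, those containing both $\sigma_r$ and $\sigma_s$ undergo the move, and the others are unchanged. If $\{r,s\}=\{i,j\}$, exactly one knot undergoes it, and $\mu(ij)$ changes by $0$ for a pass-move and by $\pm4$ for a $\#$-move. Otherwise zero or two knots undergo it, and $\mu(ij)$ is unchanged. With (K) and (M), this proves all the claims except those on $\mu(ijk)$.

By \eqref{eq:gauss}, we may assume that $\{i,j,k\}=\{r,s,t\}$. Number the strands of the two pairs by $\alpha=1,2$ and $\beta=1,2$. The four crossings have signs $u_\alpha v_\beta$, where $u_\alpha,v_\beta=\pm1$ record the directions of the strands. Since $N_r$ and $N_s$ are constant on these strands, Lemma~\ref{lem:switch} gives
\begin{equation}\label{eq:four}
\sgn(rst)\,\Delta\mu(ijk)=(v_1+v_2)\sum_\alpha u_\alpha\big(N_r(\alpha)+e\big)-(u_1+u_2)\sum_\beta v_\beta N_s(\beta).
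\end{equation}
This is always even, and it vanishes for a pass-move.

(4) Let $(r,s,t)=(i,j,k)$. By pulling fingers into a small ball, arrange that part of the diagram consists of a U-shaped arc of $\sigma_r$ hooked around one strand of $\sigma_t$, and of two strands of $\sigma_s$ with the same direction crossing over both sides of the U. Apply the band-$p\#$ move there. We have $u_1=-u_2$ and $v_1=v_2$, so the linking numbers are preserved, and \eqref{eq:four} equals $2u_1v_1(N_r(1)-N_r(2))=\pm2$. Either sign is obtained by choosing the direction of the strands of $\sigma_s$. For any third index other than $t$, the function $N_r$ is constant along the U, and \eqref{eq:four} vanishes.
\end{proof}

\subsection{Reduction to Theorem 1}
The next lemma, proved in Section~\ref{sec:last}, serves only to express the result in terms of $\mu(jiij)$. For linking number zero, compare the relation between $V$ and the Sato--Levine invariant in \cite[\S2.1]{Meilhan}.

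\begin{lem}\label{lem:parity}
The parity of $\mu(jiij)+V(ij)$ depends only on $\mu(ij)$ modulo $4$.
\end{lem}

\begin{proof}[Proof of Theorem 2]
By Lemma~\ref{lem:parity}, we may replace $\Delta\mu(jiij)$ with $\Delta V(ij)$ in both conditions. Each condition defines an equivalence relation on bottom tangles; for (2), note that only the parities of the coefficients of $A_{ij}$ and $B_{ijk}$ matter. Both relations are implied by $\approx$, so the class of a bottom tangle depends only on its closure. By Lemma~\ref{lem:band}~(2) and (3), this class is preserved by the corresponding move. The `only if' parts follow as in Theorem~1.

Conversely, let $x$ be a solution. In case (2), first apply band-$\#$ moves to $\sigma'$, each changing one linking number by $\pm4$, until all $\Delta\mu(ij)$ vanish. Then use Lemma~\ref{lem:band}~(4) to obtain $\Delta\mu(ijk)=B_{ijk}(x)$. By Lemma~\ref{lem:band}~(1) and (3), the band-$\#$ class of $L'$ is unchanged and $x$ remains a solution throughout. In both cases we now have
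\[\Delta\mu(ij)=0,\qquad \Delta V(ij)\equiv A_{ij}(x)\pmod2,\qquad\Delta\mu(ijk)=B_{ijk}(x).\]

Tie into each $\sigma'_i$ a local knot $J_i$ with $a_2(J_i)=-\Delta a_2(i)$, for instance a sum of trefoils or of figure-eight knots. In case (1), $a_2(J_i)$ is even and $J_i$ can be untied by pass-moves, by (K). In case (2) it can be untied by $\#$-moves, by (M). These moves involve a single component, so the class of $L'$ is unchanged. Local knots do not affect $\mu(ij)$, $V(ij)$ or $\mu(ijk)$. We now have $\Delta a_2(i)=0$, and hence $\Delta a_2(ij)=\Delta V(ij)$. By Theorem~1 the closures are clasp-pass equivalent. They are therefore band-pass equivalent and band-$\#$ equivalent.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:parity}}\label{sec:last}
We may discard all components but $\sigma_i$ and $\sigma_j$. Set $X=X_i$, $Y=X_j$ and $\lambda=\mu(ij)$.
\smallskip

\emph{Step 1: $\mu(jiij)-\mu(ijji)$ depends only on $\lambda$.} This is a form of Milnor's cyclic symmetry \cite{Milnor}. The loop surrounding the four endpoints is null-homotopic, which gives $[l_i,m_i][l_j,m_j]=1$, where $[g,h]=g^{-1}h^{-1}gh$. Take two tangles with the same $\lambda$, and suppose that the expansions of their longitudes agree in degrees less than some $q\ge2$. Let $U$ and $W$ be the degree $q$ parts of $\Delta E(l_i)$ and $\Delta E(l_j)$. In degree $q+1$, the relation gives
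\[UX-XU+WY-YW=0.\]
For $q=2$, the longitudes differ by products of commutators, so $U$ and $W$ are multiples of $XY-YX$. The equation forces both to vanish, so we may take $q=3$. The coefficients of $XYYX$ and $YYXX$ in the equation then give $U_{XYY}=U_{YYX}=W_{YXX}$, where subscripts denote coefficients. Thus $\Delta\mu(ijji)=\Delta\mu(jiij)$.
\smallskip

\emph{Step 2: the parity of $\mu(jiij)+V(ij)$ depends only on $\lambda$.} We prove an analogue of the crossing change formula for the Sato--Levine invariant (see \cite{KL}). Work modulo monomials containing $Y$ at least twice, and set $T=1+X$. The meridian at a point of $\sigma_j$ has expansion $1+T^{-h}YT^{h}$, where the \emph{height} $h$ is the signed number of earlier passages of $\sigma_j$ under $\sigma_i$. These series commute with each other. Hence switching a self-crossing of $\sigma_j$ changes the expansion of no meridian.

Let $c$ be such a crossing, and let $d$ be the height of its upper point minus that of its lower point. Then $d=\pm\lk(C,\widehat{\sigma_i})$, with $C$ as in \eqref{eq:V}. The factor $y_c^{\e_c}$ of $l_j$, together with the share $m_j^{-\e_c}$ of $m_j^{-w_j}$, contributes to $E(l_j)$ the summand
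\[\e_c\,(T^{-d}YT^{d}-Y)\,T^{\lambda}.\]
Switching $c$ reverses the signs of $\e_c$ and $d$. Taking the coefficient of $YXX$, we find
\[\mu_{\sigma_+}(jiij)-\mu_{\sigma_-}(jiij)=\binom{\lambda+d}2+\binom{\lambda-d}2-2\binom\lambda2=d^2 .\]
By \eqref{eq:V}, the parity of $\mu(jiij)+V(ij)$ is unchanged. In the same way, self-crossing changes of $\sigma_i$ preserve the parity of $\mu(ijji)+V(ij)$, and hence that of $\mu(jiij)+V(ij)$ by Step~1. Any two tangles with the same $\lambda$ are related by self-crossing changes \cite{HL}, so the claim follows.
\smallskip

\emph{Step 3: periodicity.} By Step~2, it suffices to consider the tangles obtained from the trivial one by inserting full twists between the two middle feet. They realize every $\lambda$, and have $V(ij)=0$ because all three knots involved are trivial. We argue as in \cite{MWY}. Four further full twists insert into each longitude a word $m^{\pm4}z^{\pm4}$, and conjugate the corresponding meridian by this word. Here $m$ is that meridian and $z$ is a loop around the two twisted strands. For every $g$ we have $E(g^4)\equiv1$ modulo $2$ and terms of degree at least $4$. So the parity of $\mu(jiij)$ is unchanged.\qed

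\begin{thebibliography}{99}

\bibitem{DNOP} C.~W. Davis, M. Nagel, P. Orson and M. Powell, \emph{Triple linking numbers and surface systems}, arXiv:1709.08478.

\bibitem{HL} N. Habegger and X.-S. Lin, \emph{The classification of links up to link-homotopy}, J. Amer. Math. Soc. \textbf{3} (1990), 389--419.

\bibitem{Habiro} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000), 1--83.

\bibitem{Kauffman} L.~H. Kauffman, \emph{On knots}, Ann. of Math. Stud. 115, Princeton Univ. Press, 1987.

\bibitem{KL} P. Kirk and C. Livingston, \emph{Vassiliev invariants of two component links and the Casson--Walker invariant}, Topology \textbf{36} (1997), 1333--1353.

\bibitem{KP} O. Kravchenko and M. Polyak, \emph{Diassociative algebras and Milnor's invariants for tangles}, arXiv:1011.0117.

\bibitem{Levine} J.~P. Levine, \emph{The $\overline\mu$-invariants of based links}, in: Differential topology (Siegen, 1987), Lecture Notes in Math. 1350, Springer, 1988, 87--103.

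\bibitem{Meilhan} J.-B. Meilhan, \emph{On Vassiliev invariants of order two for string links}, J. Knot Theory Ramifications \textbf{14} (2005), 665--687.

\bibitem{MY} J.-B. Meilhan and A. Yasuhara, \emph{The classification of links up to clasp-pass moves}, arXiv:2407.15437.

\bibitem{Milnor} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{MWY} H.~A. Miyazawa, K. Wada and A. Yasuhara, \emph{Classification of string links up to $2n$-moves and link-homotopy}, Ann. Inst. Fourier \textbf{71} (2021), 889--911.

\bibitem{Murakami} H. Murakami, \emph{Some metrics on classical knots}, Math. Ann. \textbf{270} (1985), 35--45.

\bibitem{MN} H. Murakami and Y. Nakanishi, \emph{On a certain move generating link-homology}, Math. Ann. \textbf{284} (1989), 75--89.

\bibitem{Polyak} M. Polyak, \emph{Skein relations for Milnor's $\mu$-invariants}, Algebr. Geom. Topol. \textbf{5} (2005), 1471--1479.

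\bibitem{PV} M. Polyak and O. Viro, \emph{Gauss diagram formulas for Vassiliev invariants}, Internat. Math. Res. Notices 1994, no.~11.

\bibitem{TY} K. Taniyama and A. Yasuhara, \emph{Clasp-pass moves on knots, links and spatial graphs}, Topology Appl. \textbf{122} (2002), 501--529.

\end{thebibliography}

\end{document}
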